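# A short proof of the eigenvalue dichotomy in dimension zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a continuous self-map of a compact, totally disconnected metric space. Hernández-Corbato, Nieves-Rivera, Ruiz del Portal and Sánchez-Gabites proved that either every complex number of modulus other than $0,1$ is an eigenvalue of $f$ on zero-dimensional Čech homology, or none is. The second case occurs exactly when $f$ has arbitrarily fine dynamical partitions. We give a proof of about one page, whose only auxiliary result is a case of Jensen's inequality.

## 1. Introduction

Throughout, $X$ is a compact, totally disconnected metric space and $f\colon X\to X$ is continuous. We assume neither injectivity nor surjectivity. A *dynamical $\epsilon$-partition* is a finite partition of $X$ into clopen cells of diameter less than $\epsilon$ such that $f$ maps each cell into a cell. Let $f_*$ be the induced map on $\check H_0(X;\mathbb C)$.

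**Theorem A** ([1, Theorems 2 and 8]). *The following are equivalent.*

- **(i)** *Some $\lambda\in\mathbb C$ with $|\lambda|\ne0,1$ is not an eigenvalue of $f_*$.*
- **(ii)** *No $\lambda\in\mathbb C$ with $|\lambda|\ne0,1$ is an eigenvalue of $f_*$.*
- **(iii)** *There is a dynamical $\epsilon$-partition for every $\epsilon>0$.*
- **(iv)** *For every clopen $U\subset X$, the family $\{f^{-n}U:n\ge0\}$ is finite.*

In [1], condition (iv) is phrased as finiteness of the set of *itineraries* $(\chi_U(f^nx))_{n\ge0}$, $x\in X$. This is the same condition, because a $0$–$1$ matrix has finitely many distinct rows if and only if it has finitely many distinct columns. The version for itineraries with respect to a clopen partition follows by applying it to each cell.

**Previous work.** The only earlier proof I know is the one in [1]. Its hard implication, (i)⇒(iii), takes eight steps and eleven auxiliary results. It solves $\psi\circ f-\lambda\psi=\chi_U$ and expands $\psi$ along orbits as a series in $\lambda^{\pm1}$. The value of that series determines its coefficients provided that visits to $U$ are far apart. This proviso fails near points of small period. So [1] treats those points separately, proves that they form a stable set, and then extends and glues partitions. Non-surjective maps require a further argument, using continuity of Čech cohomology and a second round of extensions.

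**What is new.** We solve the equation $k$ times instead of once, with $k$ depending only on $\lambda$. This controls the series to order $k$, and that determines its coefficients for *every* clopen set $U$. Consequently the proof needs no condition on return times, no separate treatment of periodic points, no stability, no extension or gluing of partitions, and no reduction to surjective maps.

I take two ideas from [1]: restating (i) as a surjectivity property, and using power series along forward or backward orbits together with the finiteness of the range of $\psi$. No lemma of [1] is assumed. The lemma below is classical; see [2] for a finer study of multiple zeros of such series.

Section 2 is the whole proof of Theorem A. Section 3 gives two short complements: an extension to all nonzero $\lambda$ that are not roots of unity, which appears to be new, and a proof of the second theorem of [1].

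## 2. Proof of Theorem A

Let $V=\check H^0(X;\mathbb C)$ be the space of locally constant functions $X\to\mathbb C$. By compactness, each of them takes finitely many values. Put $T\varphi=\varphi\circ f$. As in [1], we use the standard description of $\check H_0(X;\mathbb C)$ as the algebraic dual of $V$, with $f_*\mu=\mu\circ T$. An eigenvector for $\lambda$ is then a nonzero functional vanishing on $(T-\lambda)V$. Hence

$$\lambda\text{ is not an eigenvalue of }f_*\iff T-\lambda\colon V\to V\text{ is onto.}$$

**Lemma.** *Let $0<|w|<1$. There is $k\ge1$ such that no nonzero power series with coefficients in $\{-1,0,1\}$ has a zero of order at least $k$ at $w$.*

*Proof.* Fix $r$ with $|w|<r<1$. Suppose that such a series $g$ has a zero of order at least $k$ at $w$. Dividing by a power of $z$, we may assume $|g(0)|=1$. Jensen's inequality, that is, the maximum principle for $g(z)\big(\frac{r^2-\bar wz}{r(z-w)}\big)^k$ on $|z|\le r$, gives

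$$\Big(\frac r{|w|}\Big)^k\le\max_{|z|=r}|g(z)|\le\frac1{1-r}.$$

This fails for large $k$. ∎

### (i) ⇒ (iv)

Let $\lambda$ be as in (i), and set

$$w=1/\lambda,\ \ I=\mathbb Z_{\ge0}\quad\text{if }|\lambda|>1,\qquad\qquad w=\lambda,\ \ I=\mathbb Z_{<0}\quad\text{if }|\lambda|<1.$$

Take $k$ from the Lemma, and let $U$ be clopen. Since $T-\lambda$ is onto, so is its $k$-th power. Choose $\psi\in V$ with

$$(T-\lambda)^k\psi=\chi_U .$$

A *full orbit* is a sequence $(x_n)_{n\in\mathbb Z}$ in $X$ with $f(x_n)=x_{n+1}$. Its *code* is the sequence $(\chi_U(x_n))_{n\in\mathbb Z}$, and its *label* is the $k$-tuple $(\psi(x_0),\dots,\psi(x_{k-1}))$. There are finitely many labels, say $N$.

**Step 1: the label determines the code on $I$.** Let $(x_n)$ and $(y_n)$ be full orbits with the same label. Put

$$d_n=\psi(x_n)-\psi(y_n),\qquad e_n=\chi_U(x_n)-\chi_U(y_n)\in\{-1,0,1\}.$$

Writing $(z-\lambda)^k=\sum_{j=0}^kc_jz^j$, we have $e_n=\sum_{j=0}^kc_jd_{n+j}$ for all $n\in\mathbb Z$. Since $d_0=\dots=d_{k-1}=0$, in every nonzero term of this sum the indices $n$ and $n+j$ are both negative or both nonnegative. Comparing coefficients therefore gives

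$$\sum_{n\in I}e_nz^{-n}=(z-\lambda)^k\sum_{n\in I}d_nz^{-n}.$$

Both series have bounded coefficients, so by the choice of $I$ they are holomorphic near $z=\lambda$. Thus the left side, as a power series in $1/z$ (if $|\lambda|>1$) or in $z$ (if $|\lambda|<1$), has a zero of order at least $k$ at $w$. By the Lemma, $e_n=0$ for all $n\in I$.

**Step 2: the codes have a common period.** The set of codes is invariant under shifts in both directions. Any $N+1$ distinct codes would already be distinct on some finite interval of $\mathbb Z$. A common shift would move that interval into $I$, contradicting Step 1. So the set of codes is finite, and the shift permutes it. If $p\ge1$ is the order of this permutation, then $\chi_U(x_p)=\chi_U(x_0)$ for every full orbit.

**Step 3: compactness.** Consider the closed set $K=\{x:\chi_U(f^px)\ne\chi_U(x)\}$. If all the compact sets in

$$K\xleftarrow{\ f\ }f^{-1}K\xleftarrow{\ f\ }f^{-2}K\xleftarrow{\ f\ }\cdots$$

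were nonempty, their inverse limit would be nonempty. This would give a full orbit with $x_0\in K$, contradicting Step 2. So $f^{-m}K=\emptyset$ for some $m$. This says that $f^{-(m+p)}U=f^{-m}U$, which proves (iv).

### (iv) ⇒ (iii)

Partition $X$ into clopen sets $U_1,\dots,U_s$ of diameter less than $\epsilon$. By (iv), the family $\mathcal F=\{f^{-n}U_i:n\ge0,\ 1\le i\le s\}$ is finite. Call two points equivalent if they belong to the same members of $\mathcal F$. The classes form a finite clopen partition refining $\{U_i\}$. Since $\mathcal F$ is closed under $f^{-1}$, equivalent points have equivalent images. So this is a dynamical $\epsilon$-partition.

### (iii) ⇒ (ii) ⇒ (i)

Let $\mu\circ T=\lambda\mu$ with $\mu\ne0$, and choose $\varphi\in V$ with $\mu(\varphi)\ne0$. By uniform continuity, $\varphi$ is constant on the cells of a sufficiently fine dynamical partition. Every $T^n\varphi$ is then constant on these cells and takes values in the finite set $\varphi(X)$. There are only finitely many such functions, so $T^n\varphi=T^m\varphi$ for some $n>m$. Applying $\mu$ gives $\lambda^n=\lambda^m$. Hence $\lambda$ is zero or a root of unity, which proves (ii).

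Finally, (ii)⇒(i) is trivial. This proves Theorem A. ∎

## 3. Two complements

### The unit circle

**Theorem B.** *Theorem A remains true if, in (i) and (ii), the condition $|\lambda|\ne0,1$ is replaced by "$\lambda$ is neither zero nor a root of unity".*

No further value of $\lambda$ can be admitted, since zero and all roots of unity occur as eigenvalues for maps of finite sets.

*Proof.* We have already shown that (iii) implies the stronger form of (ii). It remains to prove (iv) when $T-\lambda$ is onto and $\lambda$ is neither zero nor a root of unity.

Suppose first that $\lambda$ is an algebraic integer. Kronecker's theorem [3] says that a nonzero algebraic integer that is not a root of unity has a conjugate of modulus greater than $1$. So some field automorphism $\alpha$ of $\mathbb C$ satisfies $|\alpha(\lambda)|>1$. The bijection $\varphi\mapsto\alpha\circ\varphi$ of $V$ conjugates $T-\lambda$ to $T-\alpha(\lambda)$. The latter is therefore onto, and Theorem A applies.

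Now suppose that $\lambda$ is not an algebraic integer. We claim that Step 1 holds with $k=1$ and $I=\mathbb Z_{\ge0}$. In its notation, $d_0=0$ and $d_{n+1}=\lambda d_n+e_n$. Suppose that $e_j\ne0$ for some $j\ge0$, and take the least such $j$. Then for each $n>j$ we have $d_n=e_jP_n(\lambda)$, where $P_n$ is a monic integer polynomial of degree $n-j-1$. The sequence $(d_n)$ takes finitely many values, so $P_n(\lambda)=P_m(\lambda)$ for some $n>m>j$. Since $P_n-P_m$ is monic, $\lambda$ is an algebraic integer, a contradiction. This proves the claim, and Steps 2 and 3 apply unchanged. ∎

### Limit sets

The second theorem of [1] does not involve eigenvalues, but condition (iv) also gives a short proof of it. Recall that periodic orbits and adding machines are exactly the inverse limits of sequences of finite cycles.

**Theorem C** ([1, Theorem 4]). *Condition (iii) holds if and only if every $\omega$-limit set $\omega(x)$ is a periodic orbit or an adding machine and has a basis of clopen, positively invariant neighbourhoods.*

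*Proof.* The forward direction is essentially as in [1]. Take successively refining dynamical partitions $\mathcal P_n$ with diameters tending to $0$. The cells of $\mathcal P_n$ that the orbit of $x$ visits infinitely often form a cycle. Let $C_n$ be their union. The sets $C_n$ are clopen and positively invariant, and they decrease to $\omega(x)$. By compactness they form a neighbourhood basis of $\omega(x)$. Sending a point to its sequence of cells identifies $\omega(x)$ with the inverse limit of the cycles.

Conversely, let $U$ be clopen and $x\in X$. A locally constant function on an inverse limit of cycles factors through one of them. So for some $p\ge1$, the open set $\{\chi_U\circ f^p=\chi_U\}$ contains $\omega(x)$. It therefore contains a clopen, positively invariant neighbourhood $P$ of $\omega(x)$. Choose $m$ with $f^mx\in P$. All points of the neighbourhood $f^{-m}P$ of $x$ have itineraries that are $p$-periodic from time $m$ on, and there are at most $2^{m+p}$ such itineraries. Finitely many of these neighbourhoods cover $X$. This gives (iv), and hence (iii). ∎
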